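\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\M{\mathcal M}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\m{\mathbf m}
\def\Tr{\operatorname{Tr}}

\title{Twisting noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be arbitrary symmetric quasi-Banach function spaces. We prove that every symmetric centralizer from $X$ to $Y$ induces a bimodule extension of $X(\M,\tau)$ by $Y(\M,\tau)$ over every semifinite von Neumann algebra. Cabello S\'anchez, Castillo, Goldstein and Su\'arez de la Fuente had proved this for $X=Y=L^p$, $1<p<\infty$.

For $\sigma$-finite semifinite algebras we also obtain the converse. The bimodule extensions of $X(\M,\tau)$ by $Y(\M,\tau)$ are classified by the commutative centralizers that are symmetric along the fibres over the centre of $\M$. For Banach $X$ and $Y$ the correspondence preserves local convexity in both directions.
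\end{abstract}

\maketitle

\section*{Introduction}
This paper is about the exact sequences of quasi-Banach bimodules
\begin{equation}\label{ext}
0\longrightarrow Y(\M)\longrightarrow Z\stackrel{\pi}\longrightarrow X(\M)\longrightarrow 0,
\end{equation}
where $\M$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, and $X(\M)$, $Y(\M)$ are the operator spaces attached to two symmetric function spaces. Our purpose is to describe all of them in commutative terms.

The point of departure is the main theorem of Cabello S\'anchez, Castillo, Goldstein and Su\'arez de la Fuente \cite[Theorem 2]{ccgs}: for $1<p<\infty$, a (lazy) symmetric centralizer on $L^p$ yields a bicentralizer, hence a self-extension, of $L^p(\M,\tau)$. Kalton \cite[Theorem 8.3]{k92} had obtained this transference, and its converse, for a class of ideals of $B(\mathcal H)$ which includes the Schatten classes $S^p$, $1<p<\infty$. Later Cabello S\'anchez treated $S^p$ for all $0<p<\infty$ and showed that bicentralizers from $S^p$ to $S^q$ are trivial if $p\ne q$ \cite{c2}. He also constructed one particular extension, the Kalton--Peck space, for all $0<p<\infty$ and all von Neumann algebras \cite{c1}.

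The proof in \cite{ccgs} writes the centralizer as a combination of derivatives of complex interpolation scales. This ties it to self-extensions of super-reflexive spaces. We use a different principle: \emph{at each scale, a symmetric centralizer is close to a scalar}. The model is the map $x\log|x|$. If $c=\log\mu_t(x)$, then $x\log|x|-cx$ is bounded by $\mu_t(x)$ outside a projection of trace at most $t$. We show that every symmetric centralizer $\Phi$ from $X$ to $Y$ satisfies
$$
\big\|\,t\mapsto\inf_{c\in\C}\mu_t(\Phi f-cf)\big\|_Y\le C\|f\|_X .
$$
Such an estimate involves only distributions, so it passes to operators. The scalar then cancels from the expressions that define a bicentralizer.

The paper is arranged as follows. Section 1 fixes the language and Section 2 proves the estimate above.

Section 3 contains the main results. Theorem~\ref{transfer} extends \cite[Theorem 2]{ccgs} to every pair of symmetric quasi-Banach spaces, with no assumption on convexity, Boyd indices, separability or the Fatou property. Theorem~\ref{classif} classifies all the sequences (\ref{ext}) over any $\sigma$-finite semifinite algebra. In particular, over a $\sigma$-finite factor of type II$_\infty$ the transference produces every extension, and it sends nontrivial classes to nontrivial classes.

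In Section 4 we prove that the correspondence respects local convexity, so that it also classifies the extensions of Banach bimodules. Section 5 works out the case of weak $L^p$. We do not classify extensions over algebras of type III.

Several ingredients are borrowed. Dyadic step functions are a familiar tool in the study of traces, after Pietsch; see \cite{lu}. The use of medians in Lemma~\ref{median} is in the spirit of the commutator estimates of Ber and Sukochev \cite{bs}. Splitting an extension first over the operators of finite rank is an idea found in \cite{c2}. Section 4 adapts the strategy by which Kalton and Sukochev \cite{ks} proved the triangle inequality in $X(\M)$.

\section{Preliminaries}

\subsection{Symmetric spaces}
We write $\widetilde\M$ for the algebra of $\tau$-measurable operators and $L^0(\M)\supset\widetilde\M$ for the $*$-algebra of locally measurable operators. For a commutative algebra the latter consists of all measurable functions. Spectral projections are denoted like indicator functions. Thus the singular value function \cite{fk} is
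$$
\mu_t(x)=\inf\{r>0:\tau(1\{|x|>r\})\le t\}.
$$

A \emph{symmetric space} is a nonzero quasi-Banach space $X\subset\widetilde{L^\infty}$ of functions on $\R^+=(0,\infty)$ such that $f\in X$ and $\mu(g)\le\mu(f)$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. Dilations are bounded on $X$, and $X$ contains the indicators of sets of finite measure. The space $X(\M)=\{x\in\widetilde\M:\mu(x)\in X\}$, with $\|x\|_X=\|\mu(x)\|_X$, is a quasi-Banach $\M$-bimodule \cite{s}. It is a Banach space if $X$ is \cite{ks}.

From now on $X$ and $Y$ are symmetric spaces. A bound on $\|y\|_Y$ always includes the assertion that $y\in Y(\M)$.

\subsection{Centralizers and twisted sums}
A \emph{bicentralizer} from $X(\M)$ to $Y(\M)$ is a homogeneous map $\Omega:X(\M)\to L^0(\M)$ such that, for some $C$,
\begin{align*}
\|\Omega(x+x')-\Omega x-\Omega x'\|_Y&\le C(\|x\|_X+\|x'\|_X),\\
\|\Omega(axb)-a(\Omega x)b\|_Y&\le C\|a\|\,\|x\|_X\|b\|\qquad(a,b\in\M).
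\end{align*}
The first condition is called quasi-linearity. Over a commutative algebra we just say \emph{centralizer}. A centralizer $\Phi$ on $\R^+$ is \emph{symmetric} if
\begin{equation}\label{symm}
\|\Phi(f\circ\sigma)-(\Phi f)\circ\sigma\|_Y\le C\|f\|_X
\end{equation}
for all measure-preserving automorphisms $\sigma$. We write $\Omega\approx\Psi$ if $\|\Omega x-\Psi x\|_Y\le C\|x\|_X$.

A bicentralizer induces an extension (\ref{ext}) with middle space
$$
Z_\Omega=\{(y,x)\in L^0(\M)\times X(\M):y-\Omega x\in Y(\M)\},
$$
quasi-normed by $\|(y,x)\|=\|y-\Omega x\|_Y+\|x\|_X$. Note that $\|(y,0)\|=\|y\|_Y$. Two bicentralizers $\Omega,\Psi$ induce equivalent extensions exactly when $\Omega-\Psi\approx H$ for some bimodule morphism $H:X(\M)\to L^0(\M)$; see \cite[Section 1.2]{ccgs}. Morphisms are not required to be continuous.

The symbol $\lesssim$ hides a constant that depends only on $X$, $Y$ and the constants in the hypotheses, never on the algebra.

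\subsection{The commutative model of an algebra}\label{model}
Let $\M$ be $\sigma$-finite and semifinite. We recall some structure theory \cite[Chapter V]{t}. The algebra $\M$ is a direct sum of algebras $\mathcal C_n\overline\otimes B(\ell^2_n)$, with $\mathcal C_n$ commutative and $1\le n\le\infty$, an algebra of type II$_1$, and an algebra $\mathcal R\overline\otimes B(\ell^2)$ with $\mathcal R$ of type II$_1$. The usual traces of the $B(\ell^2_n)$ and the normalized centre-valued traces of the II$_1$ algebras define an extended centre-valued trace $\Tr$. We write the centre as $L^\infty(S,\nu)$, where the $\sigma$-finite measure $\nu$ is chosen so that $\tau=\int_S\Tr(\cdot)\,d\nu$. Two projections satisfy $q\precsim q'$ if and only if $\Tr q\le\Tr q'$.

According to the summand in which $s\in S$ lies, let $I_s$ be $\{j\in\mathbb Z:0\le j<n\}$ with counting measure, or $(0,1)$ or $\R^+$ with Lebesgue measure. The measure of $E\subset I_s$ is written $|E|$. Put
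$$
\Sigma=\{(s,t):s\in S,\ t\in I_s\},\qquad \A=L^\infty(\Sigma).
$$
By repeated halving, a II$_1$ algebra contains an increasing family of projections with centre-valued traces $t\in[0,1]$. These, the diagonal matrices and the centre generate a copy of $\A$ in $\M$, on which $\Tr$ is integration along the fibres $I_s$. We fix this copy and call it the \emph{model} of $\M$. For a II$_\infty$ factor we may take $\Tr=\tau$, and then $\A=L^\infty(\R^+)$.

Until the end of Section 2, $\N$ stands for either $\A$ or $\M$. For $x\in L^0(\N)$ and $t\ge0$ let
$$
\m_t(x)(s)=\m(x)(s,t)=\inf\{r\in\Q,\ r>0:\Tr(1\{|x|>r\})(s)\le t\}.
$$
An operator affiliated with $\M$ belongs to $L^0(\M)$ exactly when $\Tr 1\{|x|>r\}\to0$ a.e.\ as $r\to\infty$, that is, when $\m(x)$ is finite on $\Sigma$. Functions with this property will be regarded as elements of $L^0(\M)$.

The following properties are proved as for $\mu$, by comparing spectral projections. They hold for almost every $s$ and all $t,t'$.
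\begin{itemize}
\item[(M1)] $\m_{t+t'}(x+y)\le\m_t(x)+\m_{t'}(y)$, and $\m(axb)\le\|a\|\,\|b\|\,\m(x)$.
\item[(M2)] $|\{t\in I_s:\m(x)(s,t)>r\}|=\Tr(1\{|x|>r\})(s)$. Here $r$ may be a nonnegative measurable function of $s$.
\end{itemize}
If $u$ is a nonnegative measurable function on $S\times[0,\infty)$, decreasing in $t$, then $\|u\|_Y$ means the quasi-norm of $u|_\Sigma$ in $Y(\A)$. By (M2), $\|x\|_Y=\|\m(x)\|_Y$. Replacing $t$ by $t/n$ multiplies the distribution function of $u|_\Sigma$ by at most $n$. Therefore
\begin{equation}\label{dil}
\|u(s,t/n)\|_Y\le C_n\|u\|_Y\qquad(n=2,3,\dots),
\end{equation}
and likewise in $X$.

\subsection{Elementary maps}
Let $q,q'\in\N$ be projections. A \emph{transport from $q$ to $q'$} is a map $T$ on $L^0(\N)$ of the following form.
\begin{itemize}
\item If $\N=\M$, then $Tx=v^*xv$, where $vv^*=q$ and $v^*v=q'$.
\item If $\N=\A$, $q=1_E$ and $q'=1_{E'}$, then $Tx=1_{E'}\cdot(x\circ\sigma)$, where $\sigma:E'\to E$ is a measure-preserving isomorphism which does not change the coordinate $s$.
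\end{itemize}
A transport exists whenever $\Tr q=\Tr q'$. For $\A$ the reason is that $(s,t)\mapsto(s,|E_s\cap[0,t)|)$ is an isomorphism, modulo null sets, of $E$ onto $\{(s,t)\in\Sigma:t<|E_s|\}$. In both cases, if $\Tr q\ge\Tr q'$, there is a transport from a subprojection of $q$ to $q'$.

Transports are positive and $L^0(S)$-linear, and they satisfy $Tq=q'$ and $Tx=T(qxq)$. Countably many transports with orthogonal sources and orthogonal targets can be glued into one.

An \emph{elementary map} is a map $x\mapsto axb$ if $\N=\M$, and a map $x\mapsto aTx$ if $\N=\A$. Here $a,b\in\N$ are contractions and $T$ is a transport. Elementary maps are closed under composition and do not increase $\m$.

We call $\Omega:X(\N)\to L^0(\N)$ \emph{admissible} if it is homogeneous, quasi-linear and
$$
\|\Omega Vx-V\Omega x\|_Y\le C\|x\|_X\quad\text{for all elementary }V.
$$
The maps $(y,x)\mapsto(Vy,Vx)$ are then uniformly bounded on $Z_\Omega$.

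For $\M$, admissible just means bicentralizer. For $\A$, it means \emph{fibrewise symmetric centralizer}: a centralizer satisfying (\ref{symm}) for the measure-preserving automorphisms of $\Sigma$ that do not change $s$. Indeed, given $\sigma:E'\to E$, divide $E'$ into two parts, both of infinite measure in each fibre where $E'$ has infinite measure. The complement of either part has the same fibre measures as the complement of its image. So on each part $\sigma$ agrees with an automorphism.

The next lemma is a version of a fact well known for factors.

\begin{lemma}\label{calkin}
Let $x\in\widetilde\N$ and $f=\m(x)|_\Sigma$. There are elementary maps $V,W$ of $\N$ with $x=2Vf$ and $f=4Wx$.
\end{lemma}

\begin{proof}
Put $\alpha(s)=\lim_{t\to\infty}\m(x)(s,t)$. For $n\in\mathbb Z$ define
\begin{gather*}
q_n=1\{\max(2^{n-1},2\alpha)<|x|\le2^n\},\\
q_*=1\{0<|x|\le2\alpha\},\qquad q_*'=1\{\alpha/2<|x|\le2\alpha\}.
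\end{gather*}
Define $\chi_n,\chi_*$ like $q_n,q_*$, with $f$ in place of $|x|$. By (M2), $\Tr q_n=\Tr\chi_n<\infty$. The traces of $q_*,q_*',\chi_*$ are infinite where $\alpha>0$ and zero elsewhere. Since $f\ge\alpha$, the function
\begin{equation}\label{sharp}
f^\sharp=\sum_n2^n\chi_n+2\alpha\chi_*
\end{equation}
satisfies $f\le f^\sharp\le2f$. One transport takes $f^\sharp$ to $\sum2^nq_n+2\alpha q_*$, which commutes with $|x|$ and dominates it. This gives $V$. Another transport takes $\sum2^nq_n+2\alpha q_*'\le4|x|$ to $f^\sharp$. This gives $W$.
\end{proof}

\section{Centralizers at a fixed scale}
Throughout this Section, $\Omega$ is an admissible map on $X(\N)$.

\subsection{Medians}
Averaging is not available in a general $Y$. We use medians instead.

\begin{lemma}\label{median}
Let $(q_n)$ be orthogonal projections in $\N$ with $\Tr q_n<\infty$ a.e. Let $(y,h)\in Z_\Omega$, where $y=\sum q_nyq_n$ and $h=\sum h_nq_n$ with $h_n\in L^0(S)$. Then there are $g_n\in L^0(S)$ such that $\|y-\sum g_nq_n\|_Y\lesssim\|(y,h)\|$.
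\end{lemma}

\begin{proof}
Let $u$ be the real part of $y$. Where $\Tr q_n>0$ put
$$
\gamma_n=\inf\{r\in\Q:\Tr(q_n1\{u>r\})\le\tfrac12\Tr q_n\},
$$
and put $\gamma_n=0$ elsewhere. Both $q_n^+=q_n1\{u>\gamma_n\}$ and $q_n^-=q_n1\{u<\gamma_n\}$ have trace at most $\frac12\Tr q_n$. The operator $\gamma=\sum\gamma_nq_n$ lies in $L^0(\N)$, because $\Tr1\{|\gamma|>r\}\le2\Tr1\{|u|>r\}$.

Let $q=\sum q_n^+$. Glue transports from subprojections of $q_n-q_n^+$ to $q_n^+$ into a transport $T$. Then $Th=qhq$, $T\gamma=q\gamma q$ and $T(u-\gamma)\le0$. The first identity gives
$$
\|qyq-Ty\|_Y=\|(qyq,qhq)-(Ty,Th)\|\lesssim\|(y,h)\|.
$$
The real part of $qyq-Ty$ is
$$
q(u-\gamma)q-T(u-\gamma)\ge(u-\gamma)_+ .
$$
Hence $\|(u-\gamma)_+\|_Y\lesssim\|(y,h)\|$. The negative part of $u-\gamma$ and the imaginary part of $y$ are treated in the same way.
\end{proof}

\subsection{Dyadic step functions}
We divide each fibre into consecutive \emph{blocks} $I_{k,s}$, $k\in\mathbb Z$, some of which may be empty. In a continuous fibre, $I_{k,s}=I_s\cap[2^k,2^{k+1})$. In a discrete fibre we use the same formula for $k\ge0$, together with $I_{-1,s}=\{0\}$ and $I_{k,s}=\emptyset$ for $k<-1$. If the last nonempty block of a discrete fibre is incomplete, we merge it into its predecessor.

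Let $e_k\in\A$ be the indicator of the $k$-th block, and put $\ell_k=\Tr e_k$ and $t_k=\sum_{j<k}\ell_j$. Wherever $\ell_k>0$, the number $t_k$ is the left endpoint of the block, and
\begin{equation}\label{blocks}
2^k\le\ell_k\le3\cdot2^k,\qquad I_{k,s}\subset[t_k,4t_k],\qquad \sum_{j<k-N}\ell_j\le2^{-N}\ell_k\quad(N\ge0).
\end{equation}

A \emph{step function} is a function $\sum h_ke_k$ with $h_k\in L^0(S)$. We take $h_k=0$ where $\ell_k=0$. It is \emph{decreasing} if it is nonnegative and nonincreasing on each fibre. If $u(s,t)\ge0$ decreases in $t$, the step function $h=\sum u(s,t_k)e_k$ satisfies $u\le h\le u(s,t/4)$ on $\Sigma$. Apply this to $u=\max_i\m(x_i)$ and use (\ref{dil}) and Lemma~\ref{calkin}. We find that for any $x_1,x_2,x_3\in X(\N)$ there are a decreasing step function $h$ and elementary maps $V_i$ with
\begin{equation}\label{major}
x_i=2V_ih,\qquad\|h\|_X\lesssim\sum_i\|x_i\|_X .
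\end{equation}

\begin{lemma}\label{step}
Let $h=\sum h_ke_k\in X(\A)$ be a decreasing step function. There are $w_k\in L^0(S)$ such that
$$
g=\sum_kw_kh_ke_k,\qquad d=\sum_kd_ke_k,\quad\text{where } d_k=\sup_{j\ge k}|w_j-w_k|h_j,
$$
satisfy $\|(g,h)\|+\|d\|_Y\lesssim\|h\|_X$. In particular, $\sup_{j\ge k}|w_jh_j|<\infty$ a.e.\ for every $k$.
\end{lemma}

\begin{proof}
We first find $g$. Put $y=\Omega h$ and $Q_k=\sum_{j\le k-3}e_j$. Let $q_k$ be the largest subprojection of $e_k$ orthogonal to the left supports of $yQ_k$ and $y^*Q_k$. (If $\N=\A$, then $q_k=e_k$.) By (\ref{blocks}), where $\ell_k>0$,
$$
\Tr(e_k-q_k)\le2\Tr Q_k\le\ell_k/2 .
$$
Moreover $q_kyq_j=0$ if $|k-j|\ge3$. So if $q$ is the sum of the $q_k$ over one residue class modulo $3$, Lemma~\ref{median} applies to $(qyq,qhq)$. Adding the three results, we obtain an element
$$
z=\Big(\sum g_kq_k,\sum h_kq_k\Big)\in Z_\Omega,\qquad g_k\in L^0(S),\quad\|z\|\lesssim\|h\|_X .
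$$
Glue transports from subprojections of $q_k$ to $e_k-q_k$ into a transport $T$. Then $z+Tz=(\sum g_ke_k,h)$. Multiplying by the support of $h$, we may suppose $g_k=w_kh_k$. This proves the bound on $(g,h)$.

Now choose measurable sets $E_k\subset\{\ell_k>0\}$ and measurable integer-valued functions $j_k>k$ on $E_k$, with $\ell_{j_k}>0$. Since $\sum_{k<j}\ell_k\le\ell_j$ where $\ell_j>0$, each block has room for disjoint copies of all the earlier ones: translate them by $t_j$. Hence there is a single transport $T'$ such that
$$
T'h=\sum_k1_{E_k}h_{j_k}e_k,\qquad T'g=\sum_k1_{E_k}w_{j_k}h_{j_k}e_k .
$$
As $h$ is decreasing, $T'h=ah$ for a step function $0\le a\le1$. Therefore
$$
\Big\|\sum_k1_{E_k}(w_{j_k}-w_k)h_{j_k}e_k\Big\|_Y=\|(T'g,T'h)-(ag,ah)\|\lesssim\|h\|_X ,
$$
uniformly in all the choices.

If some $d_k$ were infinite on a subset of $\{\ell_k>0\}$ of positive measure, we could make the left-hand side arbitrarily large. So $d$ is finite. Now take $E_k=\{\ell_k>0,\ d_k>0\}$, and let $j_k$ be the first $j>k$ with $|w_j-w_k|h_j\ge d_k/2$. This gives $\|d\|_Y\lesssim\|h\|_X$. The last assertion follows from $|w_jh_j|\le d_k+|w_k|h_k$, valid for $j\ge k$ where $\ell_k>0$.
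\end{proof}

\subsection{The basic estimate}
Given three pairs $z_i=(y_i,x_i)$, define pointwise
$$
\Delta(z_1,z_2,z_3)=\inf_{c\in\Q+i\Q}\ \max_i\ \m(y_i-cx_i).
$$
This function is measurable and decreasing in $t$. The scalar $c$ may vary with $(s,t)$, but it is common to the three pairs.

\begin{proposition}\label{basic}
If $z_i=(y_i,x_i)\in Z_\Omega$, then each $\m(y_i)$ is finite on $\Sigma$ and
$$
\|\Delta(z_1,z_2,z_3)\|_Y\lesssim\|z_1\|+\|z_2\|+\|z_3\| .
$$
\end{proposition}

\begin{proof}
Take $h,V_i$ from (\ref{major}) and $g,d$ from Lemma~\ref{step}. The blocks preceding $I_{k,s}$ have total measure $t_k$. So for $t\in I_{k,s}$,
$$
\m_t(g-ch)\le\sup_{j\ge k}|w_j-c|h_j\le d_k+|w_k-c|h_k .
$$
Thus the decreasing function $\delta=\inf_c\m(g-ch)$ is at most $d$ on $\Sigma$.

Put $r_i=y_i-2V_ig$. Then $(r_i,0)=z_i-2(V_ig,V_ih)$, so $\|r_i\|_Y\lesssim\sum_j\|z_j\|$. For every $c$ we have $y_i-cx_i=r_i+2V_i(g-ch)$. By (M1), $\m(y_i)$ is finite on $\Sigma$ and
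$$
\Delta(z_1,z_2,z_3)(s,t)\le\max_i\m(r_i)(s,t/2)+2\delta(s,t/2).
$$
Now apply (\ref{dil}).
\end{proof}

Say that a pair $(y',x')$ is \emph{dominated} by $(y,x)$ if $\m(y'-cx')\le\m(y-cx)$ for every $c\in\C$. The first pair may live over a different algebra $\N'$. We allow two situations.
\begin{itemize}
\item[(i)] $\N'$ is $\A$ or $\M$.
\item[(ii)] $S$ is a point, $\N=L^\infty(\R^+)$, and $\N'$ is an arbitrary semifinite algebra with a trace. Over $\N'$ we then use $\mu$ in place of $\m$ and $\widetilde{\N'}$ in place of $L^0(\N')$, and admissible means bicentralizer.
\end{itemize}
A map $\Psi:X(\N')\to L^0(\N')$ is \emph{subordinate} to $\Omega$ if each $(\Psi x,x)$ is dominated by some $z_x\in Z_\Omega$ with $\|z_x\|\le C\|x\|_X$.

\begin{lemma}\label{subord}
\begin{itemize}
\item[(a)] A homogeneous map subordinate to $\Omega$ is admissible.
\item[(b)] If $(y,x)$ and $(y',x)$ are dominated by $z,z'\in Z_\Omega$ respectively, then $\|y-y'\|_Y\lesssim\|z\|+\|z'\|$.
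\end{itemize}
\end{lemma}

\begin{proof}
If $x_3=x_1+x_2$, then for every $c$
$$
\Psi x_3-\Psi x_1-\Psi x_2=(\Psi x_3-cx_3)-(\Psi x_1-cx_1)-(\Psi x_2-cx_2).
$$
By (M1), $\m(\Psi x_3-\Psi x_1-\Psi x_2)(s,3t)\le3\Delta(z_{x_1},z_{x_2},z_{x_3})(s,t)$. Quasi-linearity now follows from Proposition~\ref{basic} and (\ref{dil}). The remaining assertions follow in the same way from
\begin{align*}
\Psi Vx-V\Psi x&=(\Psi Vx-cVx)-V(\Psi x-cx),\\
y-y'&=(y-cx)-(y'-cx).\qedhere
\end{align*}
\end{proof}

\section{Extensions over semifinite algebras}

\subsection{From functions to operators}
Here is the announced improvement of \cite[Theorem 2]{ccgs}. The algebra need not be $\sigma$-finite.

\begin{theorem}\label{transfer}
Let $X,Y$ be symmetric spaces and let $\Phi$ be a symmetric centralizer from $X$ to $Y$. To each decreasing $f\ge0$ with $\|f\|_X=1$ one can attach a Borel function $\phi_f:[0,\infty)\to\C$, vanishing at $0$, so that the following holds for every semifinite $(\M,\tau)$.
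\begin{itemize}
\item[(a)] The homogeneous map $\Phi_\tau:X(\M)\to\widetilde\M$ given by
\begin{equation}\label{formula}
\Phi_\tau(x)=u\,\phi_{\mu(x)}(|x|)\qquad(x=u|x|,\ \|x\|_X=1)
\end{equation}
is a bicentralizer from $X(\M)$ to $Y(\M)$, with constants independent of $(\M,\tau)$.
\item[(b)] Let $\Psi:X(\M)\to\widetilde\M$ be any map such that for each $x$ there is $f\in X$ with $\|f\|_X\le\|x\|_X$ and $\mu(\Psi x-cx)\le\mu(\Phi f-cf)$ for all $c\in\C$. Then $\Psi\approx\Phi_\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Section 2 with $S$ a point, $\N=L^\infty(\R^+)$ and $\Omega=\Phi$. Fix a normalized decreasing $f$, and let $\alpha,\chi_n,\chi_*,f^\sharp$ be as in (\ref{sharp}). Multiply $(\Phi f^\sharp,f^\sharp)$ by $\sum\chi_n$ and apply Lemma~\ref{median}. We get scalars $w_n$ with
$$
\Big\|\Big(\sum2^nw_n\chi_n,\sum2^n\chi_n\Big)\Big\|\lesssim1 .
$$

If $\alpha>0$ we must also treat $(y_*,x_*)=(\chi_*\Phi f^\sharp,2\alpha\chi_*)$. By Proposition~\ref{basic}, $y_*\in\widetilde{L^\infty}$. On this space $\mu_\infty=\lim_{t\to\infty}\mu_t$ is a seminorm, and $\mu_\infty(x_*)=2\alpha$. So $c\mapsto\mu_\infty(y_*-cx_*)$ attains its minimum at some $w_*\in\C$. For all $c$ and $t$,
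$$
\|(c-w_*)x_*\|_\infty=\mu_\infty((c-w_*)x_*)\le2\mu_\infty(y_*-cx_*)\le2\mu_t(y_*-cx_*).
$$
Hence $\mu_t(y_*-w_*x_*)\le3\inf_c\mu_t(y_*-cx_*)$, and Proposition~\ref{basic} gives $\|y_*-w_*x_*\|_Y\lesssim1$. If $\alpha=0$, put $w_*=0$.

Define $\phi_f(r)=w_*r$ for $r\le2\alpha$, and $\phi_f(r)=w_nr$ for $\max(2^{n-1},2\alpha)<r\le2^n$. Adding the two pieces and multiplying by $f/f^\sharp$, we obtain
\begin{equation}\label{lazy}
\|(\phi_f\circ f,f)\|\lesssim1\quad\text{in }Z_\Phi .
\end{equation}

Now let $x\in X(\M)$ have $\mu(x)=f$. Fix $c\in\C$ and $\varepsilon>0$, and let $B=\{r:|\phi_f(r)-cr|>\varepsilon\}$. We claim that
$$
\tau(1\{|x|\in B\})=|\{f\in B\}| .
$$
This is clear if $B\subset(\alpha,\infty)$, because $|x|$ and $f$ have the same finite distribution function on that interval. Otherwise $\alpha>0$ and, since $\phi_f$ is linear on $[0,2\alpha]$, the set $B$ contains a neighbourhood of $\alpha$. Then both sides are infinite.

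It follows that $\phi_f(|x|)\in\widetilde\M$ and that $(\Phi_\tau x,x)$ is dominated by $(\phi_f\circ f,f)$. By (\ref{lazy}), $\Phi_\tau$ is subordinate to $\Phi$. Both assertions now follow from Lemma~\ref{subord}.
\end{proof}

Take $\M=L^\infty(\R^+)$, with Lebesgue measure $\lambda$, and $\Psi=\Phi$ in (b). This gives $\Phi\approx\Phi_\lambda$, so every symmetric centralizer is equivalent to one that is lazy in the sense of \cite{ccgs}. For lazy $\Phi$ on $L^p$, the map $x\mapsto u\,\xi^{-1}\Phi(\xi|x|)$ of \cite[Theorem 2]{ccgs} satisfies the hypothesis of (b) with $f=\xi|x|$. Thus it is equivalent to (\ref{formula}).

\subsection{From extensions to bicentralizers}
In the rest of this Section $\M$ is $\sigma$-finite. We use a theorem of Ber, Chilin and Levitina \cite{bcl}: every derivation from a von Neumann algebra into a quasi-normed bimodule of locally measurable operators affiliated with it is inner, that is, it is the commutator with an element of that bimodule.

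\begin{proposition}\label{ambient}
\begin{itemize}
\item[(a)] Every bimodule morphism $H:X(\M)\to L^0(\M)$ is multiplication by an element of $L^0(S)$.
\item[(b)] Every extension \textup{(\ref{ext})} is equivalent to one induced by a bicentralizer.
\end{itemize}
\end{proposition}

\begin{proof}
For (b) it suffices to extend the inclusion $Y(\M)\to L^0(\M)$ to a bimodule morphism $\rho:Z\to L^0(\M)$. Indeed, let $B$ be a bounded homogeneous section of $\pi$. The differences $B(x+x')-Bx-Bx'$ and $B(axb)-a(Bx)b$ lie in $Y(\M)$, so $\Omega=\rho B$ is a bicentralizer. Since $\rho z-\Omega\pi z=z-B\pi z$, the map $(\rho,\pi):Z\to Z_\Omega$ is an equivalence.

If $q,q'$ are orthogonal central projections and $z\in Z$, then $y=qzq'$ belongs to $Y(\M)$, and so $y=qyq'=0$. Hence central projections commute with the elements of $Z$. Also, $L^0(\M)$ is the full product of its pieces over any central partition. So in both (a) and (b) we may assume $\nu(S)<\infty$.

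Let $P_n\in\A$ be the indicator of $\{t<n\}$, and let $P=P_1$. Then $\Tr P=1$. Let $\F\subset X(\M)$ be the linear span of $\M P\M$. A projection $q$ with $\Tr q\le n$ satisfies $q\precsim P_n$, so it is a finite sum $\sum v_jPv_j^*$ with $v_j \in\M$. In particular $P_n\in\F$. Given $x\in X(\M)$ we write $\kappa=(1+|x|)^{-1}$. Then $x\kappa P_n\in\F$, and an element $y\in L^0(\M)$ vanishes if $y\kappa P_n=0$ for all $n$.

(a) The operator $H(P)=PH(P)P$ commutes with $P\M P$, so it equals $cP$ for some $c\in L^0(S)$. Then $H$ is multiplication by $c$ on $\F$. For any $x$ we get $H(x)\kappa P_n=cx\kappa P_n$, whence $H(x)=cx$.

(b) We construct $\rho$ in three steps.

\emph{Step 1: splitting over $\F$.} Choose $z_0\in PZP$ with $\pi z_0=P$. The map $a\mapsto az_0-z_0a$ is a derivation from $P\M P$ into $Y(P\M P)$. By \cite{bcl} we may change $z_0$ so that it commutes with $P\M P$. Define
$$
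\Lambda\Big(\sum_ia_iPb_i\Big)=\sum_ia_iz_0b_i .
$$
To see that this is well defined, write the supremum of the left supports of the $a_iP$ as $\sum_jv_jPv_j^*$. Then
$$
\sum_ia_iz_0b_i=\sum_{i,j}v_j(Pv_j^*a_iP)z_0b_i=\sum_jv_jz_0v_j^*\sum_ia_iPb_i .
$$
So $\Lambda:\F\to Z$ is a bimodule morphism and $\pi\Lambda$ is the identity. The morphism $\rho_0=\mathrm{id}-\Lambda\pi$ maps $\pi^{-1}(\F)$ to $Y(\M)$ and fixes $Y(\M)$.

\emph{Step 2: definition of $\rho$.} Fix $z\in Z$, with $x=\pi z$ and $\kappa$ as above. Put $y_n=\rho_0(z\kappa P_n)$. Then $y_{n+1}P_n=y_n$, so the sequence $y_ny_n^*$ increases. Hence $D_n(r)=\Tr1\{|y_n|>r\}$ increases with $n$ to a function $D(r)$ on $S$.

Choose a projection $q\le1\{|y_n|>r\}\le P_n$ with $\Tr q=\min(1,D_n(r))$. Then $q=vPv^*$ for a partial isometry $v$, and
$$
r\|q\|_Y\le\|y_nq\|_Y=\|z\kappa q-x\kappa vz_0v^*\|_Y\le C ,
$$
where $C$ does not depend on $n$ or $r$. As $\|1_{(0,\varepsilon)}\|_Y>0$ for each $\varepsilon>0$, it follows that $\tau(q)=\int\min(1,D_n(r))\,d\nu$ tends to $0$ as $r\to\infty$, uniformly in $n$. Consequently $D(r)\to0$ a.e.

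The positive contractions $b_n=(1+y_ny_n^*)^{-1}$ decrease strongly to some $b$. Let $\psi$ be continuous, with $0\le\psi\le1$ and $\psi=0$ on $[(1+r^2)^{-1},\infty)$. Then $\Tr\psi(b_n)\le D(r)$ and $\psi(b_n)\to\psi(b)$ strongly. By lower semicontinuity, $\Tr\psi(b)\le D(r)$. Therefore
$$
\Tr1\{b<(1+r^2)^{-1}\}\le D(r).
$$
So $b$ is injective and $b^{-1/2}\in L^0(\M)$.

The operators $b^{1/2}y_n$ are contractions, since $y_n^*by_n\le y_n^*b_ny_n\le1$. As $y_{n+1}P_n=y_n$, they converge strongly to some $a_0\in\M$ with $a_0P_n=b^{1/2}y_n$. Put $\rho z=b^{-1/2}a_0\kappa^{-1}$. Then
\begin{equation}\label{rho}
(\rho z)\kappa P_n=\rho_0(z\kappa P_n)\qquad(n\ge1).
\end{equation}

\emph{Step 3: $\rho$ is a morphism.} Multiplying on the right by $\kappa P_n$ and using (\ref{rho}), we see that
\begin{equation}\label{left}
a\,\rho z=\rho_0(az)\quad\text{whenever }a\in\M\text{ and }a\,\pi z\in\F .
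\end{equation}
In particular $\rho$ extends $\rho_0$. Given $z_1,z_2$ with images $x_1,x_2$, the operators $a=P_n(1+x_1x_1^*+x_2x_2^*)^{-1/2}$ may be used in (\ref{left}) for every element of $z_1\M+z_2\M$. Only $0$ is annihilated by all these operators. Hence $\rho$ is linear and is a morphism of right modules. Finally, for $a\in\M$,
$$
\rho(az)\kappa P_n=\rho_0(az\kappa P_n)=a(\rho z)\kappa P_n ,
$$
so $\rho(az)=a\,\rho z$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classif}
Let $X,Y$ be symmetric spaces. Let $\M$ be a $\sigma$-finite semifinite von Neumann algebra with centre $L^\infty(S)$ and model $\A$.
\begin{itemize}
\item[(a)] Every fibrewise symmetric centralizer $\Phi$ from $X(\A)$ to $Y(\A)$ is the restriction of a bicentralizer $\widehat\Phi$ from $X(\M)$ to $Y(\M)$, which is unique up to $\approx$.
\item[(b)] Every bicentralizer $\Omega$ from $X(\M)$ to $Y(\M)$ satisfies $\Omega\approx\widehat\Phi$ for some such $\Phi$.
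\item[(c)] Every extension of quasi-Banach bimodules \textup{(\ref{ext})} is equivalent to the one induced by some $\widehat\Phi$. The extensions induced by $\widehat\Phi$ and $\widehat\Psi$ are equivalent if and only if there are $c\in L^0(S)$ and a constant $C$ such that
$$
\|\Phi f-\Psi f-cf\|_Y\le C\|f\|_X\qquad(f\in X(\A)).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $\N,\N'$ be $\A,\M$ in either order, and let $\Omega$ be admissible on $X(\N)$. Pick one nonzero $x$ in each complex line of $X(\N')$. Write $x=2Vh$ as in (\ref{major}), with $V$ elementary for $\N'$. Let $g$ be the step function that Lemma~\ref{step} attaches to $\Omega$ and $h$. It belongs to both $L^0(\A)$ and $L^0(\M)$. Put $\Omega'x=2Vg$ and extend $\Omega'$ by homogeneity.

The pair $(\Omega'x,x)$ is dominated by $(2g,2h)$. So $\Omega'$ is subordinate to $\Omega$, and it is admissible by Lemma~\ref{subord}(a). By Proposition~\ref{basic}, both maps take values in $L^0(\M)$. Lemma~\ref{subord}(b) gives
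\begin{equation}\label{agree}
\|\Omega'f-\Omega f\|_Y\lesssim\|f\|_X\qquad(f\in X(\A)).
\end{equation}

Next, a bicentralizer $\Theta$ which is bounded from $X(\A)$ to $Y(\M)$ is bounded on all of $X(\M)$. Indeed, if $x=2Vf$ as in Lemma~\ref{calkin}, then $\|f\|_X=\|x\|_X$ and $\|\Theta x-2V\Theta f\|_Y\lesssim\|x\|_X$.

For (a), take $\N=\A$ and $\Omega=\Phi$. By (\ref{agree}) we may redefine $\Omega'$ to be $\Phi$ on $X(\A)$. Uniqueness follows from the preceding paragraph. For (b), take $\N=\M$ and $\Phi=\Omega'$, and apply that paragraph to $\Omega-\widehat\Phi$. Part (c) follows from (a), (b) and Proposition~\ref{ambient}.
\end{proof}

For a factor $S$ is a point, and fibrewise symmetry is ordinary symmetry. Since $\Phi_\lambda\approx\Phi$, we obtain the following.

\begin{corollary}\label{factor}
Let $\M$ be a $\sigma$-finite factor of type \textup{I}$_\infty$, \textup{II}$_1$ or \textup{II}$_\infty$, with the usual normalization of the trace in the first two cases. The classes of extensions \textup{(\ref{ext})} correspond bijectively to the symmetric centralizers from $X$ to $Y$ over $\mathbb N$, $(0,1)$ or $\R^+$ respectively, taken modulo bounded maps and multiples of the identity. In type \textup{II}$_\infty$ the bijection is given by $\Phi\mapsto\Phi_\tau$.
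\end{corollary}

\section{Local convexity}
In this Section $X$ and $Y$ are Banach spaces. Even so, $Z_\Omega$ need not be locally convex, as the Kalton--Peck map on $\ell^1$ shows \cite{kp}. It is immediate from the definition of the quasi-norm that $Z_\Omega$ is locally convex if and only if
\begin{equation}\label{lc}
\Big\|\sum_{i=1}^n\Omega x_i\Big\|_Y\le C\sum_{i=1}^n\|x_i\|_X\quad\text{whenever }\sum_{i=1}^nx_i=0,
\end{equation}
with $C$ independent of $n$.

\begin{theorem}\label{convex}
In the situation of Theorem~\ref{classif}, let $X$ and $Y$ be Banach spaces. Then $Z_{\widehat\Phi}$ is locally convex if and only if $Z_\Phi$ is. Hence the extensions of Banach bimodules correspond exactly to the fibrewise symmetric centralizers that satisfy \textup{(\ref{lc})}.
\end{theorem}

We begin with a commutative lemma. Its point is that the bound does not depend on $N$.

\begin{lemma}\label{band}
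Suppose $Z_\Phi$ is locally convex, and let $h,g$ be as in Lemma~\ref{step}. Let $N\ge1$, and let $A_{kj}\in L^0(S)$ vanish where $\ell_k\ell_j=0$ and satisfy
\begin{equation}\label{stoch}
\sum_j|A_{kj}|\le1,\qquad\sum_k\ell_k|A_{kj}|\le\ell_j,\qquad A_{kj}=0\ \text{ for }j<k-N .
\end{equation}
For $u=h$ and $u=g$ put $Au=\sum_k\big(\sum_jA_{kj}u_j\big)e_k$. Then $\|(Ag,Ah)\|\lesssim\|h\|_X$, with a constant independent of $N$.
\end{lemma}

\begin{proof}
Write $A=A^++A^-$, where $A^+$ contains the entries with $j\ge k$. Since $h$ is decreasing, $A^+h=ah$ for a step function $a$ with $|a|\le1$. The $k$-th coefficient of $A^+g-ag$ is $\sum_{j\ge k}A_{kj}(w_j-w_k)h_j$. So $|A^+g-ag|\le d$, which settles $A^+$.

Put $R=2^{N+3}$ and $\beta_{kj}=\lceil R|A^-_{kj}|\rceil$. By (\ref{stoch}) and (\ref{blocks}), where $\ell_j>0$ for the second estimate,
$$
\sum_j\beta_{kj}\le R+N\le2R,\qquad\sum_k\ell_k\beta_{kj}\le R\ell_j+\sum_{j<k\le j+N}\ell_k\le2R\ell_j .
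$$

Fix a fibre and an integer $r$, and consider the rows $rN<k\le(r+1)N$. They involve only the columns $(r-1)N<j<(r+1)N$. Cut the corresponding blocks into finitely many cells of equal measure: points in a discrete fibre, and intervals of length $2^{(r-1)N}$ in a continuous one.

Form a bipartite multigraph whose left vertices are the cells of the row blocks and whose right vertices are the cells of the column blocks. From each cell of block $k$ draw $\beta_{kj}$ edges to block $j$. Distribute the edges arriving at block $j$ as evenly as possible among its cells. By the displayed estimates, all degrees are at most $2R$. K\"onig's edge-colouring theorem then partitions the edges into $2R$ matchings.

Each matching defines a transport, which moves every matched right cell onto its left partner by translation. On a cell of block $k$ matched with block $j$, multiply by $RA^-_{kj}/\beta_{kj}$, a number of modulus at most $1$. We obtain $2R$ elementary maps. On the rows under consideration, their sum sends a step function $u$ to $RA^-u$.

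For fixed $r$ there are only countably many possibilities for the fibre and the integers $\beta_{kj}$ involved. So these maps can be chosen measurably in $s$. Different values of $r$ of the same parity use disjoint rows and disjoint columns, so the corresponding maps can be glued. In this way we get elementary maps $V_1,\dots,V_{4R}$ with
$$
(A^-g,A^-h)=\frac1R\sum_{l=1}^{4R}(V_lg,V_lh).
$$
Local convexity of $Z_\Phi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Condition (\ref{lc}) passes from $\widehat\Phi$ to its restriction $\Phi$. Conversely, suppose $Z_\Phi$ is locally convex and let $x_1+\dots+x_n=0$ in $X(\M)$. Write $x_i=2V_ih_i$, where $h_i$ is a decreasing step function with $\|h_i\|_X\lesssim\|x_i\|_X$. Let $g_i$ be given by Lemma~\ref{step} for $\Phi$. Then $\|\widehat\Phi x_i-2V_ig_i\|_Y\lesssim\|x_i\|_X$. Since $Y(\M)$ is normed, it suffices to estimate $y=2\sum V_ig_i\in Y(\M)$.

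Let $f=\m(y)|_\Sigma$. By Lemma~\ref{calkin}, $f=4Wy$ with $W$ elementary. So there are contractions $a_i,b_i\in\M$ such that
\begin{equation}\label{rel}
\sum_ia_ih_ib_i=0,\qquad 8\sum_ia_ig_ib_i=f .
\end{equation}
Choose $N$ with $2^N\ge2n$. Let $q_k$ be the largest subprojection of $e_k$ such that $e_jb_iq_k=0$ for all $i$ and all $j<k-N$. By (\ref{blocks}), $\Tr(e_k-q_k)\le n2^{-N}\ell_k\le\ell_k/2$. Put
$$
A^i_{kj}=\ell_k^{-1}\Tr(q_ka_ie_jb_iq_k),
$$
with the value $0$ where $\ell_k=0$. We have
$$
2\ell_k|A^i_{kj}|\le\Tr(q_ka_ie_ja_i^*q_k)+\Tr(q_kb_i^*e_jb_iq_k).
$$
Summing over $j$, or over $k$, shows that each $A^i$ satisfies (\ref{stoch}).

If $u$ is $h_i$ or $g_i$, then $\sum_{j\ge k-N}u_je_j$ is a bounded operator times an element of $L^0(S)$, by Lemma~\ref{step}. Normality of the trace therefore gives
$$
\ell_k^{-1}\Tr(q_ka_iub_iq_k)=\sum_jA^i_{kj}u_j .
$$
Compress (\ref{rel}) by $q_k$ and take traces. With $F=\sum_k\ell_k^{-1}\Tr(q_kfq_k)\,e_k$ we obtain
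$$
(F,0)=8\sum_i(A^ig_i,A^ih_i).
$$
By Lemma~\ref{band} and the local convexity of $Z_\Phi$, we get $\|F\|_Y\lesssim\sum\|x_i\|_X$.

Finally, $\Tr q_k\ge\ell_k/2$ and $I_{k,s}\subset[t_k,4t_k]$. So $F(s,t)\ge\frac12\m(y)(s,4t)$ on $\Sigma$. By (\ref{dil}), $\|y\|_Y\lesssim\|F\|_Y$.
\end{proof}

\begin{corollary}
In Theorem~\ref{transfer}, suppose $X$ and $Y$ are Banach spaces and $Z_\Phi$ is locally convex. Then $Z_{\Phi_\tau}$ is locally convex for every semifinite $(\M,\tau)$.
\end{corollary}

\begin{proof}
Since $\Phi_\lambda\approx\Phi$, the map $\Phi_\lambda$ satisfies (\ref{lc}). First let $\M$ be $\sigma$-finite. By (\ref{formula}), $\Phi_\tau$ restricts to a fibrewise symmetric centralizer on $X(\A)$. Finitely many functions on $\Sigma$ have the same joint distribution, away from the origin, as suitable functions on $\R^+$. So this restriction satisfies (\ref{lc}) with the constant of $\Phi_\lambda$. The proof of Theorem~\ref{convex} gives (\ref{lc}) for $\Phi_\tau$, with a constant independent of $\M$.

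In general, given $x_1,\dots,x_n$, put $x_0=\sum\Phi_\tau x_i$. All these operators are affiliated with the algebra generated by a countable group $G$ of unitaries of $\M$. For each $i\ge0$ and each rational $r>0$, choose a $\sigma$-finite subprojection of $1\{|x_i|>r\}$ with the same trace. Let $q$ be the supremum of all their $G$-conjugates. Then $q$ is $\sigma$-finite, it commutes with every $x_i$, and $\mu(qx_i)=\mu(x_i)$. Hence $\Phi_\tau(qx_i)=q\Phi_\tau x_i$ for $i\ge1$, and we may work in $q\M q$.
\end{proof}

\section{An example: weak $L^p$}
Let $0<p<\infty$, and give $L^{p,\infty}$ the quasi-norm $\sup_tt^{1/p}\mu_t(f)$. If $\varphi:\R\to\C$ is Lipschitz, the Kalton--Peck map \cite{kp,k88}
$$
K^\varphi(x)=x\,\varphi\big(\log(|x|/\|x\|)\big)
$$
is a symmetric centralizer on $L^{p,\infty}$; as usual, this follows from the boundedness of $t\log t$ on $(0,1]$. By Theorem~\ref{transfer}(b), with $f=\mu(x)$, the same formula defines a bicentralizer on every $L^{p,\infty}(\M)$.

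\begin{corollary}
Let $\M$ be a $\sigma$-finite factor of type \textup{II}$_\infty$. Every bimodule self-extension of $L^{p,\infty}(\M)$ is equivalent to the one induced by some $K^\varphi$. The Lipschitz function $\varphi$ is unique up to a bounded function.
\end{corollary}

\begin{proof}
By Corollary~\ref{factor} we may work on $\R^+$. The step function $h$ with $h_k=2^{-(k+1)/p}$ has quasi-norm $1$. By Lemma~\ref{calkin}, every element of the unit ball has the form $2^{1+1/p}Vh$. So a symmetric centralizer is bounded if and only if it sends $h$ into $L^{p,\infty}$.

Given $\Phi$, Lemma~\ref{step} yields $|w_{k+1}-w_k|h_{k+1}\le d_k\lesssim h_k$. Hence there is a Lipschitz $\varphi$ with $\varphi(\log h_k)=w_k$. Then $\Phi h-K^\varphi h\in L^{p,\infty}$, so $\Phi\approx K^\varphi$. Finally, multiples of the identity are bounded, and $K^\varphi h\in L^{p,\infty}$ exactly when $\varphi$ is bounded.
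\end{proof}

\end{document}
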